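# BEYOND FACTORIZED SCATTERING: THREE PARTICLES, THREE ARBITRARY COUPLINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles of equal mass with a common point interaction scatter on a line without diffraction and are described by the Bethe Ansatz. When the pair couplings differ, as they usually do for atoms in different hyperfine states, the Yang-Baxter equation fails. Analytic solutions of the three-body problem have then been limited to special couplings or to first order in the violation. This article treats three arbitrary nonzero couplings. The three-body equations are reduced to one scalar difference equation of second order, whose bounded solutions give the trimers. Two further solutions give the whole diffractive part of the three-body $S$-matrix, through a kernel with a numerator of rank two. For generic parameters the difference equation is solved in quadratures on a curve whose genus is the number of distinct couplings minus one. This yields an exact quantization condition for the trimers, which is elliptic for two bosons and an impurity.

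## 1. Introduction

An exactly solved model is most useful when one also knows what happens as its special conditions are relaxed. For one-dimensional quantum gases the special condition is the factorization of the three-body $S$-matrix. Batchelor's review [1] describes how factorization and the absence of diffraction underlie the Bethe Ansatz solutions of the Bose and Fermi gases [2–4], and how these models reached the laboratory. For three distinguishable atoms with point interactions, factorization requires a common interaction strength. In a three-component Fermi gas or a two-component Bose gas the strengths generally differ.

The three-body problem with point interactions has a long history:

- Equal couplings, McGuire [3] (1964)
- General couplings, numerical solution, Dodd [5] (1972)
- Impenetrable particles, McGuire & Hurst [6] (1972)
- Two equal couplings and the third zero, Gaudin & Derrida [7] (1975)
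- Singular part of the $S$-matrix, Buslaev *et al.* [8,9] (1979, 1987)
- Matrix difference equations, solved in special cases, Lipszyc [10], McGuire & Hurst [11] (1980, 1988)
- First order in the violation of the Yang-Baxter equation, Lamacraft [12] (2013)

Related recent studies concern impenetrable particles [13] and intersecting barriers [14]. To my knowledge, no solution for general couplings has been given. One is obtained here, so that for three particles exact solvability survives the loss of factorization.

Several of the tools are borrowed. Difference equations were brought to this problem in Refs. [6,7,10,11]. The amplitude below is an "embedding formula" of the kind found by Craster and Shanin for rational wedges [15]. Second-order difference equations in diffraction theory were solved on Riemann surfaces by Legault and Senior [16] and by Antipov and Silvestrov [17], and commuting operators are standard in finite-gap theory [18]. What is new is the reduction to a single scalar equation, together with the amplitude, curve and quantization condition that follow from it.

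The results are stated in the next section and derived in Section 3.

## 2. Diffractive scattering and the three-body model

The hamiltonian ($\hbar=2m=1$) is

$$
\mathcal H=-\sum_{j=1}^3\frac{\partial^2}{\partial x_j^2}+2c_1\delta(x_2-x_3)+2c_2\delta(x_3-x_1)+2c_3\delta(x_1-x_2). \tag{1}
$$

The $c_j$ are real, nonzero and not all equal. Let $E$ be the energy in the centre of mass frame. The continuum starts at $E_0=-\frac12\max(0,-c_1,-c_2,-c_3)^2$. Put

$$
E=-\tfrac12\rho^2,\qquad q=\tfrac34\rho^2,\qquad \eta=\tfrac{\mathrm i\pi}{3},\qquad z=\rho\cosh\beta, \tag{2}
$$

with $\rho>0$ for $E<E_0$ and $\rho=-\mathrm i\sqrt{2E}$ for $E>0$. Let $\epsilon=\pm1$ be the parity under $x\to-x$. The central equation is

$$
\varphi(\beta+\eta)+\varphi(\beta-\eta)+\epsilon\,T(\beta)\varphi(\beta)=0, \tag{3}
$$

where

$$
T=1-\frac{z^2-q}{z}\,\tau(z),\qquad \tau(z)=\sum_{j=1}^3\frac1{z+c_j}.
$$

With $z_n=z(\beta+n\eta)$, $T_n=T(\beta+n\eta)$ and $\varphi_n=(-\epsilon)^n\varphi(\beta+n\eta)$, it reads

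$$
\varphi_{n+1}+\varphi_{n-1}=T_n\varphi_n. \tag{4}
$$

Call a solution *admissible* if it is holomorphic near the strip $\Sigma=\{|\mathrm{Im}\,\beta|\le\pi/3\}$, grows at most exponentially there, and satisfies $\varphi(-\beta)=-\epsilon\varphi(\beta)$. Equation (3) continues it meromorphically to the plane. "Bounded" will mean bounded on $\Sigma$.

If there is no nonzero bounded admissible solution for a given $\epsilon$, then there is a unique admissible solution which behaves as

$$
f(\beta)=\beta+O(1)\quad(\epsilon=+1),\qquad h(\beta)\sim\cosh3\beta\quad(\epsilon=-1) \tag{5}
$$

when $\beta\to+\infty$. This is shown in Section 3.3.

### 2.1. trimers

**Theorem 1.** *There is a bound state of parity $\epsilon$ and energy $E<E_0$ if and only if (3) has a nonzero bounded admissible solution.*

### 2.2. scattering

For $E>0$ the momenta with $\sum k_j=0$ and $\sum k_j^2=E$ form a circle. It consists of six arcs, labelled by the ordering $\sigma=(j,i,l)$ for which $k_j>k_i>k_l$. On each arc

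$$
(k_j,k_i,k_l)=\sqrt{2E/3}\,\left(\sin(\tfrac\pi3-\theta),\ \sin\theta,\ -\sin(\tfrac\pi3+\theta)\right),\qquad|\theta|<\tfrac\pi6. \tag{6}
$$

For a solution of (4) define

$$
\varphi^\sigma(\beta)=\frac{z_0\varphi_{-1}}{z_{-1}+c_j}-\frac{z_{-1}\varphi_0}{z_0+c_j}-\frac{z_0\varphi_1}{z_1+c_l}+\frac{z_1\varphi_0}{z_0+c_l}. \tag{7}
$$

The $S$-matrix between states of three free particles is $1-2\pi\mathrm i\,\delta(E-E')\mathcal T(E+\mathrm i0)$, where $\mathcal T$ is the transition operator. Its kernel at fixed $E$ is taken with respect to $\mathrm d\theta'$.

**Theorem 2.** *Let $E>0$ lie outside a discrete set, which is empty if the $c_j$ have the same sign. Then $f$ and $h$ exist, and for $\theta\ne\pm\theta'$*

$$
S(\sigma,\theta;\sigma',\theta')=\frac9{2\pi^2}\,\frac{f^\sigma(\mathrm i\theta)\,h^{\sigma'}(\mathrm i\theta')-h^\sigma(\mathrm i\theta)\,f^{\sigma'}(\mathrm i\theta')}{\sin3\theta-\sin3\theta'}. \tag{8}
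$$

*The functions $f^\sigma(\mathrm i\theta)$ and $h^\sigma(\mathrm i\theta)$ on the circle are linearly independent.*

The incoming and outgoing sets of momenta agree exactly when $\theta=\theta'$. The singularity of $S$ there comes from successive two-body collisions and is known [8,9]. Formula (8) supplies the diffractive part, and shows that it is present at every such energy. Since $\sum k_j^3\propto\sin3\theta$, the change in the third Bethe Ansatz charge is described by a kernel of rank two.

### 2.3. the spectral curve

It remains to solve (3). Let $d=2$ or $3$ be the number of distinct couplings, and put

$$
s=s_0\cosh^23\beta,\qquad s_0=\frac{\rho^6}{16},\qquad \Pi(s)=\prod_{\text{distinct }c}\left[s-c^2(c^2-q)^2\right].
$$

The monodromy matrix of (4) and its trace are

$$
M=\begin{pmatrix}T_5&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}T_0&-1\\1&0\end{pmatrix},\qquad \Delta=\operatorname{tr}M=2+\frac{sP(s)}{\Pi(s)}. \tag{9}
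$$

This defines $P$, which turns out to be a polynomial of degree at most $d-2$. For two bosons with mutual coupling $b$ and an impurity, the couplings are $(c,c,b)$ and

$$
P=4c^2(c-b)^2\,(c^2+2bc+3b^2+3E). \tag{10}
$$

Define the curve $\Gamma$ and the explicit functions $N_1,N_2,N_3,K$ by

$$
\Gamma:\quad \xi^2=R(s)=(s-s_0)\,P(s)\,[4\Pi(s)+sP(s)], \tag{11}
$$

$$
N=\begin{pmatrix}N_1&N_2\\N_3&-N_1\end{pmatrix}=\Pi\tanh3\beta\,(2M-\Delta),\qquad K=-M_{12}. \tag{12}
$$

The function $K$ is even in $\beta$. Call the parameters *generic* if $R$ has $2d-1$ distinct nonzero roots and $\Pi K\ne0$ at $\beta=0$ and $\beta=\eta/2$. For $d=2$ this excludes only finitely many energies. The same holds for $d=3$ when the couplings lie outside a proper algebraic set.

The curve then has genus $d-1$ and one point $\infty$ at infinity. Its holomorphic differentials form the vector $\boldsymbol\omega=(s^m\mathrm ds/\xi)_{m=0}^{d-2}$. Two objects on it are needed.

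- The divisor $\mathcal A$. Each pair $\pm\beta_*$ of zeros of $\Pi K$ with $0\le\mathrm{Im}\,\beta_*<\pi/6$ contributes the point $(s(\beta_*),-N_1(\beta_*))$, with multiplicity.
- The path $\gamma$, a lift to $\Gamma$ of the half-line $\beta=\eta/2+t$, $t\ge0$. If a zero of $RN_2N_3$ lies on it, the $t$-contour is slightly indented, and the boundary $\pm\eta/2\pm t$ of the strip is moved with it.

For a sum of paths $C$ and a differential $\omega$, put

$$
\langle\omega\rangle_C=\int_C\omega+\frac1{2\pi\mathrm i}\int_\gamma\omega\,\log\frac{N_1-\xi}{N_1+\xi}, \tag{13}
$$

where the logarithm is continuous and vanishes at $t=0$. Let $C_+$ consist of paths from $\infty$ to the points of $\mathcal A$. Let $C_-$ contain one further path, from $\infty$ to $(s_0,0)$. Set $v_\epsilon=\langle\boldsymbol\omega\rangle_{C_\epsilon}$ modulo periods. Finally, let $\Theta$ be the theta divisor, namely $\{0\}$ for $d=2$ and $\{\int_\infty^{\mathsf p}\boldsymbol\omega:\mathsf p\in\Gamma\}$ for $d=3$.

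**Theorem 3.** *Let the parameters be generic.*

*(a) A nonzero bounded admissible solution exists if and only if $v_\epsilon\in\Theta$. For $E<E_0$ this is the exact quantization condition for trimers of parity $\epsilon$.*

*(b) If $v_\epsilon\notin\Theta$, use Jacobi inversion to complete $C_\epsilon$ to a chain $C$ with $\langle\boldsymbol\omega\rangle_C=0$, by adding $d-1$ paths from $\infty$ to points $(s_m,\xi_m)$, $1\le m\le d-1$. For $0\le\mathrm{Im}\,\beta<\pi/6$ put*

$$
X_\pm=\sinh3\beta\,\Big[\Pi K\prod_{m=1}^{d-1}(s-s_m)\Big]^{1/2}\exp\left(\pm\frac\xi2\Big\langle\frac{\mathrm ds'}{\xi'(s'-s)}\Big\rangle_C\right). \tag{14}
$$

*Then $f$ (for $\epsilon=+1$) or $h$ (for $\epsilon=-1$) is given, up to a constant factor, by*

$$
\varphi_0=\frac{X_+-X_-}{2\xi},\qquad \varphi_{-1}=\frac{w_+X_+-w_-X_-}{2\xi},\qquad w_\pm=\frac{\pm\xi-N_1}{N_2}. \tag{15}
$$

The choice of branches affects only the overall sign. Only the product of the two constant factors enters (8), and it is fixed by $f(\eta)h(0)=\eta$.

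## 3. Derivations

### 3.1. integral equations

The relative motion takes place in a plane, with $\delta$ potentials of strength $\sqrt2c_j$ on three lines. Their unit tangents satisfy $e_i\cdot e_j=-\frac12$, and the momentum along $e_j$ is $p_j=\sqrt{3/2}\,k_j$. Let $\mathsf t$ denote restriction to the lines, and put

$$
\mathcal B=\operatorname{diag}\Big(\frac1{\sqrt2c_j}\Big)+\mathsf t(-\nabla^2+\kappa^2)^{-1}\mathsf t^*,\qquad\kappa=\rho/\sqrt2 .
$$

We use the standard resolvent formula for such interactions [19]. It states that $E<0$ is an eigenvalue exactly when $\mathcal B$ has a null vector, and that $\mathcal T=\mathsf t^*\mathcal B^{-1}\mathsf t$ for $E$ off the spectrum.

After a Fourier transform along the lines, the second term of $\mathcal B$ has diagonal entries $1/(2\sqrt{p^2+\kappa^2})$. Its off-diagonal entries have the kernel $\frac{\sqrt3}{4\pi}(p^2+pp'+p'^2+\frac34\kappa^2)^{-1}$. For $p=\kappa\sinh\beta$ the denominator factorizes as

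$$
\kappa^2\left[\cosh(\beta-\beta')+\tfrac12\right]\left[\cosh(\beta+\beta')-\tfrac12\right].
$$

On vectors of parity $\epsilon$, partial fractions therefore give

$$
\Lambda:=2\kappa\cosh\beta\;\mathcal B=a+B\,\mathsf k_\epsilon*,\qquad
\mathsf k_\epsilon(\beta)=\frac{\sqrt3}{4\pi}\left[\frac1{\cosh\beta+\frac12}+\frac\epsilon{\cosh\beta-\frac12}\right]. \tag{16}
$$

Here $a=\operatorname{diag}(a_j)$ with $a_j=1+z/c_j$, the matrix $B$ has entries $1-\delta_{ij}$, and $*$ is convolution.

Formula (16) defines $\Lambda$ on the real $\beta$ axis for nonreal $\rho$ as well. The operator $a^{-1}B\,\mathsf k_\epsilon*$ is compact, analytic in $\rho$, and small for large $|\rho|$. Hence $\Lambda$ is invertible outside a discrete set of $\rho$. If the $c_j$ have one sign, no nonreal $\rho$ is exceptional, because

$$
\mathrm{Im}\,(F,\Lambda F)=\mathrm{Im}\,\rho\,\sum_jc_j^{-1}\int|F_j|^2\cosh\beta\,\mathrm d\beta .
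$$

The Fourier transform of $\mathsf k_\epsilon$ is $1/(2\epsilon\cosh\frac{\pi\nu}3-1)$, the inverse symbol of a difference operator with step $\eta$. Suppose that $\Lambda F=0$ and put $\psi=aF$. Iterating $\psi=-B\,\mathsf k_\epsilon*F$ and shifting the contour shows that $\psi$ is holomorphic near $\Sigma$ and is $O(e^{-|\mathrm{Re}\,\beta|})$ there. With $F_{j,n}=\epsilon^nF_j(\beta+n\eta)$, $a_{j,n}=1+z_n/c_j$ and $\psi_{j,n}=a_{j,n}F_{j,n}$, we obtain

$$
\psi_{j,n+1}+\psi_{j,n-1}-\psi_{j,n}=F_{j,n}-\Phi_n,\qquad\Phi_n=\sum_jF_{j,n}. \tag{17}
$$

### 3.2. reduction to one equation

The system (17) is of sixth order. Its reduction rests on the identities

$$
z_{n+1}+z_{n-1}=z_n,\qquad z_{n+3}=-z_n,\qquad z_{n+1}z_{n-1}=z_n^2-q .
$$

At first let $\beta$ be a fixed generic number. For any sequence solving (17), define

$$
W_{j,n}=a_{j,n}\psi_{j,n+1}-a_{j,n+1}\psi_{j,n},\qquad V_n=\tfrac12\sum_j(z_n\psi_{j,n+1}-z_{n+1}\psi_{j,n}),
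$$

and $U_{j,n}=W_{j,n}-V_n/c_j$. Since $a_{j,n+1}+a_{j,n-1}=a_{j,n}+1$, equation (17) gives

$$
W_{j,n}-W_{j,n-1}=-a_{j,n}\Phi_n,\qquad V_n-V_{n-1}=-z_n\Phi_n,\qquad U_{j,n}-U_{j,n-1}=-\Phi_n .
$$

The differences $U_{j,n}-U_{i,n}$ are thus conserved. Call the solution *reduced* if they vanish, and then write $U_n$ for the common value. Put

$$
Q_n=V_n-z_nU_n=V_{n-1}-z_nU_{n-1},\qquad \varphi_n=\frac{z_n^2Q_n}{z_{-1}z_0z_1}. \tag{18}
$$

Equations (17) and (4) have the conserved Wronskians

$$
\{\psi,\tilde\psi\}=\psi_1^{\mathsf T}B^{-1}\tilde\psi_0-\psi_0^{\mathsf T}B^{-1}\tilde\psi_1,\qquad[\varphi,\tilde\varphi]=\varphi_1\tilde\varphi_0-\varphi_0\tilde\varphi_1,
$$

where the subscripts are values of $n$.

**Lemma 1.** *For reduced solutions, $\varphi_n$ satisfies (4), and every solution of (4) arises in this way. Moreover*

$$
F_{j,-1}+F_{i,0}+F_{l,1}=\varphi^\sigma,\qquad\{\psi,\tilde\psi\}=[\varphi,\tilde\varphi]. \tag{19}
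$$

*Proof.* From (18),

$$
U_n=\frac{Q_{n+1}-Q_n}{z_{n-1}},\qquad U_{n-1}=\frac{Q_{n-1}-Q_n}{z_{n+1}},\qquad \frac{W_{j,n}}{a_{j,n}}=U_n+\frac{Q_n}{z_n+c_j}. \tag{20}
$$

Sum the identity $z_n\psi_{j,n+1}-z_{n+1}\psi_{j,n}=z_nW_{j,n}/a_{j,n}+z_{n-1}F_{j,n}$ over $j$. Using $\Phi_n=U_{n-1}-U_n$, the result is

$$
[2-z_n\tau(z_n)]\,Q_n=z_nU_n+z_{n-1}\Phi_n=z_{n+1}U_n+z_{n-1}U_{n-1}. \tag{21}
$$

Inserting (20) gives $z_{n+1}^2Q_{n+1}+z_{n-1}^2Q_{n-1}=T_nz_n^2Q_n$, which is (4).

The reduced solutions form a space of dimension at least four. Those with $Q=0$ are the constants $F_{j,n}=\nu_j$ with $\sum\nu_j=0$, a space of dimension two. The map to solutions of (4) is therefore onto.

Next, $F_{j,n+1}-F_{j,n}=W_{j,n}/(a_{j,n}a_{j,n+1})$, and (20) turns this into

$$
F_{j,n+1}-F_{j,n}=\frac1{z_{n-1}}\left(\frac{Q_{n+1}}{a_{j,n+1}}-\frac{Q_n}{a_{j,n}}\right).
$$

Write the first sum in (19) as $\Phi_0+(F_{l,1}-F_{l,0})-(F_{j,0}-F_{j,-1})$. With $t_j=z/(z+c_j)$ it equals

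$$
\frac{(t_jQ)_{-1}-(t_jQ)_0}{z_1}-\frac{(t_lQ)_1-(t_lQ)_0}{z_{-1}},
$$

which is (7).

Finally, $B^{-1}$ has entries $\frac12-\delta_{ij}$. For any two solutions of (17) this gives

$$
\{\psi,\tilde\psi\}=\Big(\frac{V_0\tilde\Phi_0}{z_0}-\sum_jU_{j,0}\tilde F_{j,0}\Big)-(\psi\leftrightarrow\tilde\psi). \tag{22}
$$

For reduced solutions this is $(Q_0\tilde\Phi_0-\tilde Q_0\Phi_0)/z_0$. By (20) and (21), $\Phi_0$ equals $-z_0Q_1/z_{-1}^2$ plus a fixed multiple of $Q_0$. So (22) equals $(Q_1\tilde Q_0-Q_0\tilde Q_1)/z_{-1}^2=[\varphi,\tilde\varphi]$. ∎

Now let $\beta$ vary.

**Lemma 2.** *Let $\psi$ solve (17), have parity $\epsilon$, be holomorphic near $\Sigma$ and be $O(e^{-|\mathrm{Re}\,\beta|})$. Then $\psi$ is reduced, and $\varphi=zQ_0/(z^2-q)$ is bounded and admissible. If $\varphi=0$ then $\psi=0$.*

*Proof.* The functions $W_{j,0}$ and $V_0$ are holomorphic and bounded for $-\pi/3\le\mathrm{Im}\,\beta\le0$. They vanish at $\beta=-\eta/2$, where $z_1=z_0$ and $\psi_{j,1}=\psi_{j,0}$. The differences $U_{j,0}-U_{i,0}$ are periodic or antiperiodic under $\beta\to\beta+\eta$. They are therefore bounded entire functions with a zero, and vanish identically.

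By (18), $Q_0$ is holomorphic near $\Sigma$, has parity $-\epsilon$ and is $O(e^{|\mathrm{Re}\,\beta|})$. It vanishes at $\pm\eta/2$, which are the zeros of $z^2-q$ in $\Sigma$. Hence $\varphi$ is bounded and admissible.

If $\varphi=0$, then $F_j(\beta+\eta)=\epsilon F_j(\beta)$. A pole of $F_j=\psi_j/a_j$ would require $a_j$ to vanish at two points of $\Sigma$ differing by $\eta$. These can only be $\pm\eta/2$, where the pole would be simple. But $F_j$ is even about $\eta/2$, so there is no pole. Being entire, (anti)periodic and decaying, $F_j$ vanishes. ∎

### 3.3. behaviour at infinity

Write (3) as $\mathcal D_\epsilon\varphi=-\epsilon(T+2)\varphi$, where $\mathcal D_\epsilon\varphi=\varphi(\beta+\eta)+\varphi(\beta-\eta)-2\epsilon\varphi(\beta)$. Note that $T+2=O(e^{-|\mathrm{Re}\,\beta|})$.

The null solutions of $\mathcal D_\epsilon$ with exponential growth are finite sums of terms $e^{3m\beta}(\alpha_1\beta+\alpha_0)$ with $(-1)^m=\epsilon$. For $(-1)^n=-\epsilon$, the operator $\mathcal D_\epsilon$ is inverted by convolution with

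$$
-\frac{9\epsilon}{2\pi^2}\,\frac{\beta\,e^{3n\beta}}{\sinh3\beta},
$$

and this preserves a bound $O(e^{\mu\mathrm{Re}\,\beta})$ when $|\mu-3n|<3$.

Split the right-hand side using the weights $\frac12(1\pm\operatorname{erf}\beta)$ and invert each part. If $\varphi=O(e^{\mu\beta})$ at $+\infty$, it follows that $\varphi$ is a null solution plus $O(e^{\mu'\beta})$ for every $\mu'>\mu-1$. By iteration, an admissible solution either decays faster than every exponential or satisfies, uniformly in $\Sigma$,

$$
\varphi=e^{3m\beta}\left[\alpha_1\beta+\alpha_0+O(e^{-\beta/2})\right],\qquad(-1)^m=\epsilon,\quad(\alpha_1,\alpha_0)\ne0 . \tag{23}
$$

To construct $f$ and $h$, consider

$$
f=\beta+\frac9{2\pi^2}(\beta\coth3\beta)*[(T+2)f],\qquad h=\cosh3\beta+\frac9{2\pi^2}\frac\beta{\sinh3\beta}*[(T+2)h].
$$

The first integral operator is compact on odd continuous functions of order $e^{|\beta|/2}$, and maps them to bounded functions. The second is compact on even continuous functions of order $e^{5|\beta|/2}$, the space in which $h-\cosh3\beta$ is sought. A nonzero homogeneous solution would be admissible and, by (23), bounded. In the absence of bounded solutions, the Fredholm alternative thus gives (5). Uniqueness follows from (23).

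The Wronskian of two admissible solutions is entire, odd and $\eta$-periodic, with exponential growth. It is therefore $\sinh6\beta$ times a polynomial in $s$. Multiplication by $\zeta=\sinh3\beta$ preserves admissibility and reverses $\epsilon$. Comparing growth at infinity gives

$$
[f,\zeta h]=[\zeta f,h]=-\eta\,\zeta\cosh3\beta. \tag{24}
$$

Letting $\beta\to0$ yields $f(\eta)h(0)=\eta$.

### 3.4. the Green function

Suppose that $\Lambda$ is invertible for parity $\epsilon$. Write $\Lambda^{-1}=a^{-1}+G$, and put $G^\epsilon(\beta,\beta')=G(\beta,\beta')+\epsilon G(\beta,-\beta')$. Then

$$
a(\beta)G^\epsilon=-B\,[\mathsf k_\epsilon(\beta-\beta')+\epsilon\mathsf k_\epsilon(\beta+\beta')]\,a(\beta')^{-1}-B\,\mathsf k_\epsilon*G^\epsilon, \tag{25}
$$

and the transposed equation holds in $\beta'$. Together they show that $G^\epsilon$ is holomorphic near $\mathbb R^2$.

With $\mathsf K=B\,\mathsf k_\epsilon*$ they also give $aGa=-\mathsf K+\mathsf Ka^{-1}\mathsf K+\mathsf KG\mathsf K$. Small contour shifts in this identity continue $aG^\epsilon a$ to a neighbourhood of $\Sigma\times\Sigma$. There it has only simple poles, on the lines $\beta\pm\beta'\in\eta\mathbb Z$, and it is $O(e^{-|\mathrm{Re}\,\beta|})$.

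As a meromorphic function, $\mathsf k_\epsilon$ satisfies $\epsilon[\mathsf k_\epsilon(\beta+\eta)+\mathsf k_\epsilon(\beta-\eta)]=\mathsf k_\epsilon(\beta)$. Hence $G^\epsilon$ satisfies the homogeneous system (17) in each variable. This continues it to all $\beta$ and $\beta'$, with further poles only where some $a_{j,n}$ vanishes. The dependence on $\rho$ is analytic.

Take the $i$th column of $a(\beta)G^\epsilon$. Its residues at $\beta=\beta'+n\eta$, multiplied by $\epsilon^n$, form a sequence $\psi^{\rm res}$ solving (17). The kernel $\mathsf k_\epsilon$ has residue $\epsilon/2\pi\mathrm i$ at $\eta$, so (25) gives

$$
\psi^{\rm res}_{j,0}=0,\qquad\psi^{\rm res}_{j,1}=-\frac{B_{ji}}{2\pi\mathrm i\,a_i(\beta')}.
$$

Equivalently, $\{\psi^{\rm res},\tilde\psi\}=-\tilde F_{i,0}/2\pi\mathrm i$ for every solution $\tilde\psi$ based at $\beta'$.

Now fix a generic real $\beta'$ and an ordering $\sigma'=(j',i',l')$, and consider

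$$
F_j(\beta)=\epsilon G^\epsilon_{jj'}(\beta,\beta'-\eta)+G^\epsilon_{ji'}(\beta,\beta')+\epsilon G^\epsilon_{jl'}(\beta,\beta'+\eta). \tag{26}
$$

Its residue sequence satisfies

$$
\{\psi^{\rm res},\tilde\psi\}=-(\tilde F_{j',-1}+\tilde F_{i',0}+\tilde F_{l',1})/2\pi\mathrm i .
$$

The right side vanishes for the constants $\tilde F_j=\nu_j$ with $\sum\nu_j=0$. By (22), $\psi^{\rm res}$ is reduced. The differences $U_{j,0}-U_{i,0}$ of (26) therefore have no poles, and the proof of Lemma 2 applies.

It produces a solution $g$ of (3) with parity $-\epsilon$, bounded at infinity. The only singularities of $g$ in $\Sigma$ are simple poles on $\pm\beta'+\eta\mathbb Z$. By (19), its residue sequence at $\beta'$ obeys

$$
[g^{\rm res},\varphi]=-\frac{\varphi^{\sigma'}(\beta')}{2\pi\mathrm i}\qquad\text{for every solution }\varphi\text{ of (4)}. \tag{27}
$$

### 3.5. trimers

**Lemma 3.** *A meromorphic solution of (3) with $\varphi^\sigma\equiv0$ for all $\sigma$ is zero.*

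*Proof.* Choose $c_i\ne c_j$ and subtract the expressions (7) for $(j,i,l)$ and $(i,j,l)$. This shows that $\varphi_n/[z_n(z_n+c_i)(z_n+c_j)]$ is independent of $n$. If $\varphi\neq0$, the cubic $z(z+c_i)(z+c_j)$ must then solve (4). Substitution gives $(z+c_i+c_j)(z+c_l)=(z+c_i)(z+c_j)$, which is impossible because $c_l\ne0$. ∎

*Proof of Theorem 1.* A bound state gives a null vector of $\Lambda$. By Lemma 2 it gives a nonzero bounded admissible solution.

If there is no bound state of parity $\epsilon$, then $\Lambda$ is invertible in that sector. Let $\varphi$ be bounded and admissible. The Wronskian $[g,\varphi]$ is odd and $\eta$-periodic. It tends to zero at infinity, by (23) applied to $\varphi$ and to $(s(\beta)-s(\beta'))g$. Its residues at $\pm\beta'$ are equal and sum to zero, so both vanish. By (27), $\varphi^{\sigma'}\equiv0$ for all $\sigma'$, and Lemma 3 gives $\varphi=0$. ∎

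### 3.6. scattering

*Proof of Theorem 2.* Exclude the energies at which $\Lambda$ is not invertible. The argument just given rules out bounded solutions, so $f$ and $h$ exist.

Let $(\varphi,\tilde\varphi)=(f,\zeta h)$ for $\epsilon=+1$ and $(\zeta f,h)$ for $\epsilon=-1$. With $\zeta'=\sinh3\beta'$,

$$
g(\beta)=-\frac9{\pi^2}\,\frac{\varphi(\beta)\,\tilde\varphi^{\sigma'}(\beta')-\tilde\varphi(\beta)\,\varphi^{\sigma'}(\beta')}{\zeta^2-\zeta'^2}. \tag{28}
$$

Indeed, the right side is bounded at infinity, and by (24) its residues satisfy (27). The difference of the two sides is bounded and admissible, hence zero.

Put $(\beta_j,\beta_i,\beta_l)=(\eta-\beta,\beta,-\eta-\beta)$, and likewise for the primed variables. By (19), (26) and parity, $\sum_{m,n}G^\epsilon_{mn}(\beta_m,\beta'_n)=g^\sigma(\beta)$. On forming $G=\frac12(G^++G^-)$, a factor $\zeta+\zeta'$ cancels:

$$
\sum_{m,n}G_{mn}(\beta_m,\beta'_n)=-\frac9{2\pi^2}\,\frac{f^\sigma(\beta)h^{\sigma'}(\beta')-h^\sigma(\beta)f^{\sigma'}(\beta')}{\zeta-\zeta'}. \tag{29}
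$$

It remains to identify the left side. Apart from its multiplication part, $\mathcal B^{-1}$ has the kernel $2G(\operatorname{arsinh}(p/\kappa),\operatorname{arsinh}(p'/\kappa))$ with respect to $\mathrm dp'$. This holds for large real $\kappa$ by (16), and for $\mathrm{Re}\,\kappa>0$ by analytic continuation.

As $\kappa\to-\mathrm i\sqrt E$, the momenta (6) give the points $\beta_m$ above with $\beta=\mathrm i\theta$. For $\theta\ne\pm\theta'$ these are regular points of $G$, since all $z_n$ are imaginary, and the multiplication part does not contribute. Between plane waves $e^{\mathrm ik\cdot x}/2\pi$ we thus have $\mathcal T=\pi^{-1}\sum G_{mn}$.

The momentum measure is $\frac12\mathrm dE\,\mathrm d\theta$, so the kernel of $S$ is $-\mathrm i\pi\mathcal T$. With $\zeta=\mathrm i\sin3\theta$, equation (29) becomes (8).

By (7), $f^\sigma$ is even and $h^\sigma$ is odd under $k\to-k$. Neither vanishes identically, by Lemma 3, so they are independent. ∎

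### 3.7. the spectral curve

We first justify (9) and (10). With $K_+=T_1T_2-1$ and $K_-=T_4T_5-1$,

$$
\Delta=T_0T_3K_+K_--T_0(T_1K_-+T_5K_+)-T_3(T_2K_-+T_4K_+)+T_1T_4+T_2T_5+K_++K_- .
$$

This is rational in $e^\beta$, even and $\eta$-periodic, hence rational in $s$. It tends to $2$ at infinity, where $T_n\to-2$. Since $\prod_{n=0}^5(z_n+c)=c^2(c^2-q)^2-s$, the entries of $\Pi M$ can have poles only over $s=0$.

Near $s=0$ take $z_0=-z_3=x$, $z_1=-z_4=r+x/2$ and $z_2=-z_5=r-x/2$. As $x\to0$ we have $r^2\to q$ and $s\sim q^2x^2$. Assume $c_j^2\ne q$. Put $\chi=2\tau/z-\tau'-\tau^2$, and let the subscripts $\pm$ and $0$ on $\tau,\tau',\chi$ denote values at $z=\pm r$ and $z=0$. Then

$$
K_\pm\simeq x^2\chi_\pm,\qquad T_{1,2}\simeq1\mp x\tau_+,\qquad T_{4,5}\simeq1\pm x\tau_-,\qquad T_{0,3}\simeq\pm\frac{q\tau_0}x+1+q\tau_0'.
$$

Using $T_1T_4\,T_2T_5=(1+K_+)(1+K_-)$, we find

$$
\lim_{x\to0}\frac{\Delta-2}{x^2}=(\tau_+-\tau_-)^2+2q\tau_0(\tau_+\chi_-+\tau_-\chi_+)-2q\tau_0'(\chi_++\chi_-)-q^2\tau_0^2\chi_+\chi_- . \tag{30}
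$$

Thus $\Delta-2$ vanishes at $s=0$, and $P$ is a polynomial of degree at most $d-2$. The right side of (30) equals $q^2P(0)/\Pi(0)$. Inserting $\tau=2/(z+c)+1/(z+b)$ gives (10).

Genericity is the nonvanishing of finitely many rational functions of $\rho$ and the couplings. We check that none of them is identically zero.

*The conditions on $K$.* As $\rho\to\infty$ at $\beta=0$, we have $(T_1,\dots,T_5)\to(7,7,\frac14,7,7)$, so $K\to-96$. At $\beta=\eta/2$ the expansions above give $K=-q^2\tau_0^2\chi_-+2q\tau_0\tau_--2q\tau_0'$, which grows as $2q\sum c_j^{-2}$.

*The case $d=2$.* Put $y_c=c(c^2-q)$ and $y_b=b(b^2-q)$. The quadratic $4\Pi+sP$ has discriminant

$$
[4(y_c-y_b)^2-P]\,[4(y_c+y_b)^2-P].
$$

This is not identically zero, because $P$ has degree exactly one in $q$. For large $q$ the roots are nonzero and $O(q^2)$, so they differ from $s_0=4q^3/27$.

*The case $d=3$.* On specializing to $(c,c,b)$, both $\Pi$ and $P$ become their $d=2$ versions multiplied by $s-y_c^2$. So generically $P$ has degree one, $4\Pi+sP$ has simple roots, and neither vanishes at $0$ or $s_0$. The same specialization shows that $P\ne0$ at the root of $\Pi$ belonging to $c_3$. By symmetry, $P$ generically has no root in common with $\Pi$, and hence none with $4\Pi+sP$.

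### 3.8. quadratures

*Proof of Theorem 3.* There are five steps.

**(i) A commuting operator.** On solutions of (3) define

$$
L\varphi=\Pi\tanh3\beta\,(\varphi_6-\varphi_{-6})=N_1\varphi_0+N_2\varphi_{-1}.
$$

By (9) and (12), $N^2=R$ and so $L^2=R$. We claim that $L$ preserves admissibility. By parity it suffices to consider $0\le\mathrm{Im}\,\beta\le\pi/3$, where the only possible pole is at $\beta=\eta/2$.

Put $x=\beta-\eta/2$. Then $T_n$ has at most a simple pole for $n\equiv1\pmod 3$, and $T_n=1+O(x)$ otherwise. Parity gives $\varphi_{-1-n}(x)=\varphi_n(-x)$, so $\varphi_0-\varphi_{-1}=O(x)$. By (4), it follows in turn that $\varphi_1=O(x)$, that $\varphi_2$ is bounded, and that $\varphi_3-\varphi_2=O(x)$. Repeating this once gives $\varphi_6=\varphi_5=\varphi_{-6}$ at $x=0$, which cancels the pole of $\tanh3\beta$.

The same argument with $\varphi_0=\varphi_{-1}=1$ shows that $N_1+N_2$ is finite at $\eta/2$. Since $N_2=-2\Pi K\tanh3\beta$ has a pole there, $w_\pm(\eta/2)=1$.

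**(ii) Eigenfunctions of $L$.** Let $\varphi$ be a nonzero bounded admissible solution if there is one, and otherwise let it be $f$ or $h$. Put $X_\pm=L\varphi\pm\xi\varphi$. Then $LX_\pm=\pm\xi X_\pm$, so $(X_\pm)_{-1}=w_\pm X_\pm$ and (15) holds.

Write $[L\varphi,\varphi]=u(s)\sinh6\beta$, where $u$ is a polynomial. From $R=N_1^2+N_2N_3$,

$$
X_+X_-=N_2\,[L\varphi,\varphi]=-4u\,\Pi K\sinh^23\beta. \tag{31}
$$

Here $u\ne0$. Otherwise $R(s(\beta))$, which has simple zeros, would equal $(L\varphi/\varphi)^2$. In particular $\varphi$ cannot decay faster than every exponential, and (23) applies.

If $\alpha_1\ne0$, then $L\varphi$ dominates and $X_\pm\sim\text{const}\cdot e^{3(m+2d)\beta}$. If $\alpha_1=0$, then $L\varphi=o(e^{3(m+2d)\beta})$, and (23) improves this to $O(\beta e^{3(m+2d-2)\beta})$. In that case $\xi\varphi$ dominates and $X_\pm\sim\text{const}\cdot e^{3(m+2d-1)\beta}$. Thus

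$$
X_\pm\sim\text{const}\cdot e^{3(2d-n_\infty)\beta},
$$

where $n_\infty=0$ for $f$ and $h$, and $n_\infty\ge1$ for a bounded solution. Since $K\to-6$ at infinity, (31) gives $\deg u=d-1-n_\infty$.

**(iii) The zeros.** Let $Y=X_+/\sinh3\beta$ for $\epsilon=+1$, and $Y=X_+$ for $\epsilon=-1$. At fixed $\xi$ this is even in $\beta$. Its restriction to $|\mathrm{Im}\,\beta|<\pi/6$ is therefore a holomorphic function on $\Gamma$ cut along the two lifts of the half-line. Across the cuts,

$$
Y(t-\eta/2)=w_+(t+\eta/2)\,Y(t+\eta/2). \tag{32}
$$

We have $X_+=(N_1+\xi)\varphi_0+N_2\varphi_{-1}$ and $(\xi-N_1)(\xi+N_1)=N_2N_3$. It follows that $Y$ vanishes on $\mathcal A$, and that the poles of $w_+$ are bounded by $\mathcal A$. This remains true at a branch point, where a zero of $N_2$ must be simple because $R$ has simple roots. For $\epsilon=-1$, $Y$ also vanishes at $(s_0,0)$, since $L\varphi(0)=0$.

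By (31), the remaining zeros of $Y$ project onto the zeros of $u$, with multiplicity. This includes zeros over $s=0$: by (32) and $w_+(\eta/2)=1$, they have even order in $t$ and hence integer order in $s$. Adding $n_\infty$ copies of $\infty$ to these remaining zeros gives a positive divisor $D$ of degree $d-1$. It contains $\infty$ exactly when $\varphi$ is bounded.

**(iv) Abel's theorem.** Cut the surface further so that $\log Y$ is single valued. Its jumps consist of $\log w_+$ on the original cuts, normalized to vanish at $t=0$, and of integer multiples of $2\pi\mathrm i$. The latter define a chain $C$ running from $\infty$ to the zeros of $Y$.

Let $\omega$ be a differential which is odd under $\xi\to-\xi$ and regular on the cuts. The singularities of $\log Y$ at the ends of the cuts are at most logarithmic. The residue theorem and (32) therefore give

$$
\sum\operatorname{Res}\,(\omega\log Y)=\int_C\omega+\frac1{2\pi\mathrm i}\int_\gamma\omega\log\frac{w_+}{w_-}=\langle\omega\rangle_C .
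$$

Taking $\omega$ holomorphic gives $\langle\boldsymbol\omega\rangle_C=0$, that is,

$$
\sum_{\mathsf p\in D}\int_\infty^{\mathsf p}\boldsymbol\omega=-v_\epsilon\quad\text{modulo periods}. \tag{33}
$$

Taking $\omega=\xi\,\mathrm ds'/[\xi'(s'-s)]$, which has residues $\pm1$ at $(s,\pm\xi)$, gives $X_+/X_-=\exp\langle\omega\rangle_C$. Together with (31), this is (14) up to a constant.

**(v) Conclusion.** If $\varphi$ is bounded, then $D$ contains $\infty$, and (33) gives $v_\epsilon\in\Theta=-\Theta$.

Conversely, suppose that $v_\epsilon\in\Theta$ but $D$ does not contain $\infty$. For $d=2$ this contradicts (33). For $d=3$, Abel's theorem makes $D$ equivalent to a different positive divisor. On a curve of genus two, $D$ must then be the full fibre over a finite point $s_*$.

In that case $Y/(s-s_*)$ is still holomorphic and still has the zeros prescribed in step (iii). By (15) and parity, $\varphi/(s-s_*)$ is holomorphic near $\Sigma$. It is therefore a nonzero bounded admissible solution, which proves (a).

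If $v_\epsilon\notin\Theta$, then (33) determines $D$ uniquely. The condition $\langle\boldsymbol\omega\rangle_C=0$ fixes $C$ up to a null-homologous cycle, which can change only the sign of (14). This proves (b). ∎

## 4. Concluding remarks

The Bethe Ansatz results can be read off from (3). For $c_1=c_2=c_3=c$ the solution $h$ is the polynomial $4z(z+c)(z+2c)/\rho^3$. Substitution in (7) gives $h^\sigma=0$, so the amplitude (8) vanishes. For $c<0$ and $\rho=-2c$, the function $h/\sinh3\beta$ is bounded and admissible, which reproduces McGuire's trimer at $E=-2c^2$ [3].

A second check is the formal expansion at weak coupling. To leading order,

$$
f^\sigma=\frac{\mathrm i\pi}{3},\qquad h^\sigma=-\sqrt2\,E^{-3/2}(c_2c_3k_1+c_3c_1k_2+c_1c_2k_3).
$$

With these values, (8) agrees with the second Born approximation, including its numerical factor.

The results concern three particles of equal mass, and nothing is claimed for four or more. The amplitudes with an incoming or outgoing dimer have not been written out. Theorem 3 assumes generic parameters, whereas Theorems 1 and 2 do not. Within these limits, the Yang-Baxter point is the first of three solvable cases: one coupling leads to rational functions, two to an elliptic curve, and three to a curve of genus two.
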